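\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{The dead leaves model at small scales:\\ exact almost sure regularity for arbitrary shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\bigskip
\noindent{\bf Abstract} We determine which Besov spaces $B_p^{s,q}$ contain the sample paths of the small scale limit of the dead leaves model with size density $r^{-\alpha}$. The answer is a necessary and sufficient condition on the law of the shape. It holds in every dimension $d$, for all $1<\alpha<d+1$, $s>0$ and $0<p,q\le\infty$, with no assumption on the boundary of the shape. When it holds and $q<\infty$, the models with a small scale cutoff converge almost surely in that space. When it fails, the paths are almost surely outside the space on every cube. In the critical space we also obtain an almost sure equivalent of the $L^p$ increments, from which the depth of the visible objects can be read.

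\section{Introduction and motivations}

Matheron's dead leaves model \cite{Ma} builds an image from opaque random objects that hide one another. When the object sizes follow a power law $r^{-\alpha}$, it reproduces many statistics of natural images \cite{Ru,LMH}. This makes its regularity a natural question, since restoration methods usually assume that images belong to a given function space.

Gousseau and Roueff \cite{GR03} showed that the planar model has a limit $I$, in the sense of finite-dimensional distributions, as the smallest size tends to zero. Suppose that $2<\alpha<3$ and that the mean covariogram of the shape is H\"older at the origin of every order less than one. For $p\ge1$ and $0<s<1$ they proved \cite[Proposition 13]{GR03} that
\begin{equation}\label{GR}
E\|I\|^p_{B_p^{s,p}}<\infty\iff sp<3-\alpha .
\end{equation}
Hence the paths lie in $B_p^{s,q}$ when $sp<3-\alpha$, and the mean total variation is infinite. This study is continued in \cite{GR05,GR07}; we have seen these two papers only in abstract, and our comparisons are with \cite{GR03}. For models without arbitrarily small scales, Galerne \cite{Ga16} computed the mean total variation, and Penrose \cite{Pe} developed the second order theory of the boundary measure. To our knowledge, no almost sure converse to the result above has been proved, and neither the critical line $sp=3-\alpha$ nor rough shapes have been treated.

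In this article we give the full almost sure answer (Theorem~\ref{main}). Under the hypotheses of \eqref{GR}, it reads
\[
I\in B_p^{s,q}\iff sp<3-\alpha,\quad\text{or}\quad sp=3-\alpha\ \text{ and }\ q=\infty .
\]
Without these hypotheses, the criterion involves a fractional moment of the roughness of the shape. Its threshold can differ from the one suggested by the expectation in \eqref{GR}. Theorem~\ref{main} also replaces finite-dimensional convergence by almost sure convergence in norm, in every space with $q<\infty$ that contains the limit.

In Section~\ref{sec:model}, we construct the limit pathwise. In Section~\ref{sec:besov}, we state the classification and prove it by showing that occlusion has no effect on it: the field is exactly as regular as a Poisson sum over all leaves, hidden or not. Section~\ref{sec:law} contains the strong law for the increments, and Section~\ref{sec:ex} gives two examples.

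\section{The model and its limit}\label{sec:model}

In this section we define the random field and the quantities that measure the roughness of a leaf. We write $|A|$ for Lebesgue measure and $D(a)$ for the closed centered ball of radius $a$. Cubes are bounded and open. The letter $c$ denotes a positive constant that may change from line to line, and $\asymp$ means equality up to such constants.

\subsection{Definitions}

Fix $d\ge1$ and $1<\alpha<d+1$, and set
\[
\beta=d+1-\alpha\in(0,d).
\]
(For $d=2$ and $\alpha\ge3$ the limit is a white noise \cite{GR03}.) Our only standing assumptions are the following.
\begin{itemize}
\item[{\bf (H-1)}] The shape $Y$ is a random compact subset of $D(1)$, whose interior is non-empty with positive probability.
\item[{\bf (H-2)}] The color $C$ takes its values in $[0,1]$ and is not almost surely constant.
\end{itemize}
Up to a change of scale, both are weaker than the standing assumptions of \cite{GR03}.

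Let $\mu$ be the measure $r^{-\alpha}dr\,P_Y(dY)$, $0<r\le1$. In integrals against $\mu$ we write $X=rY$. For $a\le1$,
\begin{equation}\label{vol}
\int_{r\le a}|X|\,d\mu=\frac{E|Y|}{\beta}\,a^\beta,\qquad \int_{r\le a}|X|^2d\mu\le c\,a^{d+\beta}.
\end{equation}
Let $\{(x_i,t_i,r_i,Y_i,C_i)\}$ be a Poisson process with intensity $dx\,dt\,d\mu\,dP_C$, where $x\in\R^d$ and $t>0$. The leaves are the sets $X_i=x_i+r_iY_i$. We use the classical reversal of time (see \cite{KT,Pe}), so that earlier leaves hide later ones.

By \eqref{vol}, the leaves containing a given point $x$ arrive at a finite positive rate. Thus there is almost surely a first one, with index $i(x)$. We set
\[
I(x)=C_{i(x)},\qquad T(x)=t_{i(x)},
\]
and $I(x)=T(x)=0$ if there is no first leaf. These fields are jointly measurable, and almost surely $i(x)$ exists for almost every $x$. We call $T$ the depth.

Define $I_\varepsilon$ and $T_\varepsilon$ in the same way from the leaves with $r_i\ge\varepsilon$. Then
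\begin{equation}\label{pointwise}
I_\varepsilon(x)=I(x)\quad\text{and}\quad T_\varepsilon(x)=T(x)\qquad\text{as soon as }\varepsilon\le r_{i(x)}.
\end{equation}
When $|\partial Y|=0$, as is assumed in \cite{GR03}, $I_\varepsilon$ is a version of the colored dead leaves model with cutoff $\varepsilon$. So $I$ is a measurable version of the limit process of that paper.

Given a cube $W$, we fix a cube $Q$ containing $W+D(2)$. Every leaf that meets $W+D(1)$ has $x_i\in Q$.

\begin{lemma}\label{cover}
There is an almost surely finite time $\tau$, depending only on the leaves with $r_i\ge1/2$, such that those of them with $t_i\le\tau$ cover $W+D(1)$.
\end{lemma}
\begin{proof}
Some fixed ball $z+D(\delta)$ lies in $Y$ with positive probability. If it lies in $Y_i$, if $r_i\ge1/2$ and if $|x_i+r_iz-y|\le\delta/4$, then $X_i\supset y+D(\delta/4)$. For each $y$, such leaves arrive at a positive rate. Finitely many balls $y+D(\delta/4)$ cover $W+D(1)$.
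\end{proof}

\subsection{The roughness of a leaf}

For a compact set $A$, $\sigma>0$ and $0<\rho\le\infty$, let
\begin{gather*}
g_A(h)=|A\triangle(A+h)|,\qquad m_A(u)=\sup_{|h|\le u}g_A(h),\\
[A]_{\sigma,\rho}=\big\|u^{-\sigma}m_A(u)\big\|_{L^\rho((0,\infty),\,du/u)} .
\end{gather*}
These quantities are invariant under translations of $A$, and
\begin{equation}\label{scal}
m_{rA}(u)=r^dm_A(u/r),\qquad [rA]_{\sigma,\rho}=r^{d-\sigma}[A]_{\sigma,\rho}.
\end{equation}
The function $g_A$ is even, continuous, subadditive and at most $2|A|$. For $|h|\le u$, average the inequality $g_A(h)\le g_A(z)+g_A(h-z)$ over $z\in h/2+D(u/2)$. This gives
\begin{equation}\label{avg}
m_A(u)\le \frac{2^{d+1}}{|D(u)|}\int_{D(u)}g_A(z)\,dz .
\end{equation}
By \eqref{avg} and Fubini's theorem, $[A]_{\sigma,1}$ is comparable to the fractional perimeter:
\[
[A]_{\sigma,1}\asymp P_\sigma(A):=\int_A\int_{A^c}\frac{dx\,dy}{|x-y|^{d+\sigma}}=\frac12\int\frac{g_A(h)}{|h|^{d+\sigma}}\,dh .
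\]
It is classical that $[A]_{1,\infty}$ is comparable to the variational perimeter $\Per(A)$, see \cite{Ga11}. We refer to \cite{YSY} for the Besov regularity of indicator functions in general.

If $A$ lies in a ball of radius one, then $m_A(u)\le2|A|=m_A(3)\le3m_A(1)$ for all $u$. Since $m_A$ is non-decreasing, the sequence $f(A)=(2^{j\sigma}m_A(2^{-j}))_{j\ge0}$ satisfies
\begin{equation}\label{dyadic}
\|f(A)\|_{\ell^\rho}\asymp[A]_{\sigma,\rho},
\end{equation}
with constants depending only on $\sigma$ and $\rho$. Subadditivity also gives $m_A(u)\ge u\,m_A(1)/2$ for $u\le1$. Hence, if $|A|>0$,
\begin{equation}\label{sat}
[A]_{\sigma,\rho}=\infty\quad\text{when $\sigma>1$, or $\sigma=1$ and $\rho<\infty$.}
\end{equation}

The field will be compared with the Poisson sums
\[
S_t(u)=\sum_{i:\ t_i\le t,\ x_i\in Q}m_{X_i}(u),
\]
which are almost surely finite by \eqref{vol}. If $x,x+h\in W+D(1)$ and $i(x)\ne i(x+h)$, the earlier of these two leaves contains exactly one of the two points, and it arrives by time $\tau$. Therefore
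\begin{equation}\label{sep}
\big|\{x:\ x,x+h\in W+D(1),\ i(x)\ne i(x+h)\}\big|\le S_\tau(|h|).
\end{equation}
The same bound holds for the models with cutoff $\varepsilon\le1/2$.

\section{Almost sure Besov regularity}\label{sec:besov}

In this section we state and prove the classification.

\subsection{The main result}

Fix an integer $M\ge1$. For a function $\varphi$ on $W$, let
\[
\Delta_h^M\varphi(x)=\sum_{k=0}^M(-1)^{M-k}\binom Mk\varphi(x+kh),\qquad
\omega_M(\varphi,u)_p=\sup_{|h|\le u}\|\Delta_h^M\varphi\|_{L^p(W\cap(W-Mh))}.
\]
We denote by $B_p^{s,q}(W)$ the space defined by the quasi-norm
\[
\|\varphi\|_{L^p(W)}+\big\|\big(2^{js}\omega_M(\varphi,2^{-j})_p\big)_{j\ge0}\big\|_{\ell^q}.
\]
For $M>s$ this is the usual Besov space defined by differences \cite{DP}. We allow any $M$, since the result does not depend on it. The choice $M=s=p=1$, $q=\infty$ gives $BV(W)$.

For $0<\sigma<\beta$, put
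\[
\theta=\frac{\alpha-1}{d-\sigma}\in(0,1).
\]
We call $(\sigma,\rho)$ \emph{admissible} if one of the following conditions holds.
\begin{enumerate}[(a)]
\item $\sigma=\beta$, $\rho=\infty$ and $E\,P_\beta(Y)<\infty$.
\item $\sigma<\beta$, $\rho>\theta$ and $E\,[Y]_{\sigma,\rho}^{\theta}<\infty$.
\item $\sigma<\beta$, $\rho\le\theta$, $E\,[Y]_{\sigma,\rho}^{\theta}<\infty$ and
\begin{equation}\label{test}
\sum_{j\ge0}\int_0^\infty\min\{1,H_j(\lambda)\}\,\lambda^{\rho-1}d\lambda<\infty,
\end{equation}
where $\displaystyle H_j(\lambda)=\int_{[X]_{\sigma,\rho}\le1}\min\{1,\,2^{j\sigma}m_X(2^{-j})/\lambda\}\,d\mu$.
\end{enumerate}

\begin{theorem}\label{main}
Let $s>0$, $0<p<\infty$ and $0<q\le\infty$.
\begin{enumerate}[{\rm (i)}]
\item If $(sp,q/p)$ is admissible, then almost surely $I\in B_p^{s,q}(W)$ for every cube $W$. If moreover $q<\infty$, then almost surely $I_\varepsilon\to I$ in each of these spaces as $\varepsilon\to0$.
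\item If $(sp,q/p)$ is not admissible, then almost surely there is no cube $W$ such that $I\in B_p^{s,q}(W)$.
\end{enumerate}
\end{theorem}

The conclusion of (ii) always holds for $p=\infty$, because $B_\infty^{s,q}(W)\subset B_p^{s,q}(W)$ for $p>\beta/s$. Case (c) arises only when $q<p$. Section~\ref{sec:ex} shows that \eqref{test} cannot be omitted there.

In the corollaries, ``$I\in B$'' and its negation have the almost sure meanings given in (i) and (ii). The first corollary assumes nothing about the boundary of $Y$.

\begin{corollary}\label{cor1}
\begin{enumerate}[{\rm (i)}]
\item $I\in B_p^{s,p}$ if and only if $sp<\beta$ and $E\,P_{sp}(Y)^{(\alpha-1)/(d-sp)}<\infty$.
\item $I\in BV$ if and only if $\alpha<d$ and $E\Per(Y)^{(\alpha-1)/(d-1)}<\infty$. The same condition is equivalent to $I\in B_p^{1/p,\infty}$.
\end{enumerate}
\end{corollary}
\begin{proof}
These are the cases $\rho=1$ and $(\sigma,\rho)=(1,\infty)$. In the second one, (a) cannot hold, by \eqref{sat}, and $1<\beta$ means $\alpha<d$.
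\end{proof}

The second corollary uses the covariogram assumption (A-3) of \cite{GR03}.

\begin{corollary}\label{cor2}
Suppose that $Eg_Y(h)=o(|h|^{1-\delta})$ as $h\to0$, for every $\delta>0$.
\begin{enumerate}[{\rm (i)}]
\item If $d<\alpha<d+1$, then $I\in B_p^{s,q}$ if and only if $sp<\beta$, or $sp=\beta$ and $q=\infty$.
\item If $1<\alpha\le d$, then $I\in B_p^{s,q}$ if and only if $sp<1$, or $sp=1$, $q=\infty$ and the condition of Corollary~\ref{cor1}(ii) holds.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $EP_\sigma(Y)<\infty$ for all $\sigma<1$. So $(\beta,\infty)$ is admissible in case (i), and $(\sigma,1)$ is admissible for every $\sigma<1$ in case (ii). Smaller values of $s$ follow by inclusion. The remaining cases follow from Theorem~\ref{main}, \eqref{sat} and Corollary~\ref{cor1}.
\end{proof}

Theorem~\ref{main} rests on two propositions. We write
\[
Z^{(t)}=\big(2^{j\sigma}S_t(2^{-j})\big)_{j\ge0}=\sum_{t_i\le t,\ x_i\in Q}f(X_i).
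\]

\begin{proposition}\label{sums}
Let $t>0$. If $(\sigma,\rho)$ is admissible, then $Z^{(t)}\in\ell^\rho$ almost surely. Otherwise $Z^{(t)}\notin\ell^\rho$ almost surely.
\end{proposition}

\begin{proposition}\label{visible}
Let $\sigma=sp$ and $\rho=q/p$. Suppose that, for each $t>0$, $Z^{(t)}\notin\ell^\rho$ almost surely. Then $I\notin B_p^{s,q}(W)$ almost surely.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
By monotonicity in $W$, it is enough to consider countably many cubes, and hence a single one. Assertion (ii) follows from the two propositions.

If $\Delta_h^MI(x)\ne0$, two consecutive points among the $x+kh$ have different visible leaves. Thus \eqref{sep} gives
\[
\omega_M(I,u)_p^p\le M2^{Mp}S_\tau(u),
\]
and the same bound holds for $I_\varepsilon$ when $\varepsilon\le1/2$. In the admissible case, almost surely $Z^{(n)}\in\ell^\rho$ for all integers $n$. Hence $Z^{(\tau)}\in\ell^\rho$, and $I\in B_p^{s,q}(W)$.

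By \eqref{pointwise}, almost surely $I_\varepsilon\to I$ in $L^p(W)$. So, for each $j$, the quantity $2^{j\sigma}\omega_M(I-I_\varepsilon,2^{-j})_p^p$ tends to zero. It is bounded by $cZ_j^{(\tau)}$. When $\rho<\infty$, dominated convergence in $\ell^\rho$ completes the proof.
\end{proof}

\subsection{Convergence of the Poisson sums}

Fix $t>0$ and put $v=t|Q|$. The pairs $(r_i,Y_i)$ that occur in $S_t$ form a Poisson process with intensity $v\mu$. Recall that, for $\phi\ge0$, the sum of $\phi$ over this process has mean $v\int\phi\,d\mu$ and, when the mean is finite, variance $v\int\phi^2d\mu$. The sum is almost surely finite if $\int\min(1,\phi)\,d\mu<\infty$. See \cite{LP} for these facts.

For $\sigma<d$, $\theta=(\alpha-1)/(d-\sigma)$, $\gamma>\theta$ and $a>0$, integration in $r$ using \eqref{scal} gives
\begin{align}
\mu([X]_{\sigma,\rho}>a)&=\frac1{\alpha-1}\,E\big(a^{-\theta}[Y]_{\sigma,\rho}^\theta-1\big)_+,\label{tail}\\
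\int\min\{1,[X]_{\sigma,\rho}^\gamma\}\,d\mu&\le c\,E[Y]_{\sigma,\rho}^\theta .\label{trunc}
\end{align}
For \eqref{trunc}, extend the integral to all $r>0$ and rescale. It converges at $0$ because $\gamma(d-\sigma)>\alpha-1$, and at infinity because $\alpha>1$.

We first treat the critical exponent.

\begin{lemma}\label{crit}
Almost surely, $2^{j\beta}S_t(2^{-j})\to v\,E[Y]_{\beta,1}\in(0,\infty]$ as $j\to\infty$. If this limit is finite, then for each integer $K\ge0$, almost surely,
\begin{equation}\label{large}
\limsup_{j\to\infty}\ 2^{j\beta}\!\!\sum_{\substack{t_i\le t,\ x_i\in Q\\ r_i>2^{K-j}}}\!\!m_{X_i}(2^{-j})\le v\,e_K,
\qquad e_K:=\int_0^{2^{-K}}\frac{Em_Y(u)}{u^{1+\beta}}\,du .
\end{equation}
\end{lemma}
\begin{proof}
Take $\sigma=\beta$ in the definition of $f$, and let $j\ge K$. By \eqref{scal} and the substitution $u=2^{-j}/r$, the leaves with $r_i\le2^{K-j}$ contribute to $Z_j^{(t)}$ a variable with mean
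\[
v\int_{2^{-K}}^\infty Em_Y(u)\,u^{-1-\beta}du .
\]
By \eqref{vol}, its variance is at most $c_K2^{2j\beta}2^{-j(d+\beta)}=c_K2^{-j(d-\beta)}$, which is summable in $j$. So this contribution converges almost surely to its mean. Letting $K\to\infty$, we get $\liminf_jZ_j^{(t)}\ge vE[Y]_{\beta,1}$. It remains to prove \eqref{large}, which gives the matching upper bound since $e_K\to0$.

Here $\theta=1$. By \eqref{tail}, only finitely many leaves have $[X_i]_{\beta,1}>1$. Each of them has $f(X_i)\in\ell^1$, so their contribution tends to zero. Let $U_j$ be the contribution of the other leaves to the expression in \eqref{large}. The same substitution gives $EU_j\le ve_K$. By \eqref{dyadic} and \eqref{trunc} with $\gamma=2$,
\[
\sum_j\Var U_j\le v\int_{[X]_{\beta,1}\le1}\|f(X)\|_{\ell^2}^2\,d\mu
\le c\int\min\{1,[X]_{\beta,1}^2\}\,d\mu<\infty .
\]
Hence $U_j-EU_j\to0$ almost surely.
\end{proof}

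\begin{proof}[Proof of Proposition~\ref{sums}]
Lemma~\ref{crit} settles every case with $\sigma\ge\beta$. Let $\sigma<\beta$, and write $Z=Z^{(t)}$ and $[\,\cdot\,]=[\,\cdot\,]_{\sigma,\rho}$.

If $E[Y]^\theta=\infty$, then \eqref{tail} is infinite for every $a$. So almost surely $\|Z\|_{\ell^\rho}\ge\sup_i\|f(X_i)\|_{\ell^\rho}=\infty$. From now on we assume that $E[Y]^\theta<\infty$.

If $\rho>\theta$, take $\gamma=\min(\rho,1)>\theta$. Then $\|Z\|_{\ell^\rho}^\gamma\le\sum_i\|f(X_i)\|_{\ell^\rho}^\gamma$, and this sum is almost surely finite by \eqref{dyadic} and \eqref{trunc}.

Finally, let $\rho\le\theta$, so that $\rho<1$. By \eqref{tail}, only finitely many leaves have $[X_i]>1$, and each of them has $f(X_i)\in\ell^\rho$. We may therefore replace $Z$ by the sum $Z'$ over the remaining leaves. These form a Poisson process $\Pi$ with intensity $v\mu'$, where $\mu'$ is the restriction of $\mu$ to $\{[X]\le1\}$. For $z\ge0$ we have $z^\rho=c\int_0^\infty(1-e^{-z/\lambda})\lambda^{\rho-1}d\lambda$. Moreover,
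\[
1-Ee^{-Z_j'/\lambda}=1-\exp\Big(-v\int(1-e^{-f_j(X)/\lambda})\,d\mu'\Big)\asymp\min\{1,H_j(\lambda)\}.
\]
Thus \eqref{test} is equivalent to $E\sum_j(Z_j')^\rho<\infty$, and in particular it is sufficient.

For necessity we use a self-bounding argument, of the kind described in \cite{BLM}. Let $F_N=\sum_{j\le N}(Z_j')^\rho$, which is square integrable by \eqref{vol}. Let $\nabla_XF_N$ be the increase of $F_N$ when the leaf $X$ is added to $\Pi$. For $\mu'$-almost every $X$,
\[
0\le\nabla_XF_N\le\|f(X)\|_{\ell^\rho}^\rho\le c .
\]
Since $z^\rho-(z-y)^\rho\le yz^{\rho-1}$ for $0<y\le z$, we also have
\[
\sum_i\big(F_N(\Pi)-F_N(\Pi\setminus\{X_i\})\big)\le F_N(\Pi).
\]
By the Mecke equation \cite[Theorem 4.1]{LP}, the left side has expectation $v\int E\nabla_XF_N\,d\mu'$. The Poincar\'e inequality for Poisson processes \cite[Theorem 18.7]{LP} now gives
\[
\Var F_N\le v\int E(\nabla_XF_N)^2d\mu'\le c\,EF_N .
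\]
If \eqref{test} fails, then $EF_N\to\infty$, so $F_N\to\infty$ in probability by Chebyshev's inequality. Since $F_N$ is non-decreasing in $N$, it tends to infinity almost surely.
\end{proof}

\subsection{Occlusion does not hide the roughness}

We now prove Proposition~\ref{visible}. The idea is that a fixed proportion of the boundaries of the earliest leaves is visible, whatever lies behind them.

\begin{proof}[Proof of Proposition~\ref{visible}]
Since $\omega_{M'}\le c\,\omega_M$ for $M'\ge M$, we may assume that $M$ is a power of two. The coefficients $\binom Mk$ with $0<k<M$ are then even. Consequently,
\begin{equation}\label{odd}
x\in A,\ x+z\notin A\quad\Longrightarrow\quad\Delta^M_{z/M}\ind_A(x)\text{ is an odd integer.}
\end{equation}
By (H-2), there are $a<b$ and $p_0>0$ with $P(C\le a)\ge p_0$ and $P(C\ge b)\ge p_0$. Put $\eta=(b-a)/2$. Then
\begin{equation}\label{color}
P(|nC+y|\ge\eta)\ge p_0\quad\text{for every integer $n\ne0$ and every real $y$.}
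\end{equation}
Let $W'$ be the cube concentric with $W$ and of half its side. We consider only those $j$ for which $W'+D(2^{-j})\subset W$.

Fix $t>0$, and call a leaf \emph{early} if $t_i\le t$ and $x_i\in Q$. We number the early leaves by decreasing $r_i$. Let $\mathcal F_t$ be the $\sigma$-field generated by the leaves with $t_i>t$. Let $\mathcal G$ be generated by $\mathcal F_t$ and the triples $(t_i,r_i,Y_i)$ of the early leaves. Given $\mathcal G$, the positions and colors of the early leaves are independent, the positions being uniform on $Q$ and the colors distributed as $C$. The event
\[
G=\Big\{(M+1)\sum_{i\text{ early}}|X_i|\le|Q|/2\Big\}
\]
belongs to $\mathcal G$ and is independent of $\mathcal F_t$. By \eqref{vol} and Markov's inequality, $P(G)\ge1/2$ for small $t$.

For $x\in W'$, $|z|\le2^{-j}$ and an early leaf $X_i$, let $\mathcal E_i(x,z)$ be the event that
\begin{enumerate}[(1)]
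\item $x\in X_i$ and $x+z\notin X_i$;
\item no other early leaf contains any of the points $x+kz/M$, $0\le k\le M$;
\item $|\Delta^M_{z/M}I(x)|\ge\eta$.
\end{enumerate}
Given $\mathcal G$, condition (1) has probability $g_{X_i}(z)/(2|Q|)$. Condition (2) is conditionally independent of (1), and on $G$ it has probability at least $1/2$ by the union bound. Under (1) and (2),
\[
\Delta^M_{z/M}I(x)=C_i\,\Delta^M_{z/M}\ind_{X_i}(x)+y,
\]
where $y$ depends only on $x_i$ and on $\mathcal G$. So \eqref{odd} and \eqref{color} give
\begin{equation}\label{Ei}
P(\mathcal E_i(x,z)\mid\mathcal G)\ge\frac{p_0\,g_{X_i}(z)}{4|Q|}\quad\text{on }G .
\end{equation}

Define
\[
V_j=\frac1{|D(2^{-j})|}\int_{D(2^{-j})}\int_{W'}\sum_{i\text{ early}}\ind_{\mathcal E_i(x,z)}\,dx\,dz .
\]
For fixed $x$ and $z$, the events $\mathcal E_i(x,z)$ are disjoint. Hence (3) gives $\eta^pV_j\le\omega_M(I,2^{-j})_p^p$. By (1), $V_j\le S_t(2^{-j})$, and this bound is $\mathcal G$-measurable. By \eqref{Ei} and \eqref{avg},
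\[
E(V_j\mid\mathcal G)\ge2c_0S_t(2^{-j})\quad\text{on }G,\qquad c_0:=2^{-d-4}p_0|W'|/|Q| .
\]
It follows that the events $A_j=\{V_j\ge c_0S_t(2^{-j})\}$ satisfy $P(A_j\mid\mathcal G)\ge c_0$ on $G$. Note that $c_0$ does not depend on $t$.

We use the following elementary fact. If a deterministic non-negative sequence $(b_j)$ is not in $\ell^\rho$ and $P(A_j)\ge c_0$ for all $j$, then $(b_j\ind_{A_j})\notin\ell^\rho$ with probability at least $c_0$. For $\rho=\infty$, take the upper limit of the events $A_j$ along a subsequence on which $b_j\to\infty$. For $\rho<\infty$, suppose that some event $B=\{\sum_jb_j^\rho\ind_{A_j}\le L\}$ has $P(B^c)<c_0$. Then
\[
L\ge\sum_jb_j^\rho P(A_j\cap B)\ge(c_0-P(B^c))\sum_jb_j^\rho=\infty,
\]
a contradiction.

Apply this fact conditionally on $\mathcal G$, with $b_j=Z_j^{(t)}$. On $A_j$ we have $2^{j\sigma}\omega_M(I,2^{-j})_p^p\ge\eta^pc_0b_j$. So the event $\mathcal N=\{I\notin B_p^{s,q}(W)\}$ satisfies $P(\mathcal N\mid\mathcal G)\ge c_0\ind_G$. Therefore, for all small $t$,
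\[
P(\mathcal N\mid\mathcal F_t)\ge c_0/2\quad\text{almost surely.}
\]
The $\sigma$-fields $\mathcal F_{1/n}$ increase to the $\sigma$-field of the whole Poisson process. By L\'evy's zero-one law, $\ind_{\mathcal N}\ge c_0/2$ almost surely, that is, $P(\mathcal N)=1$.
\end{proof}

\section{The increments at small scales}\label{sec:law}

In this section we assume that $EP_\beta(Y)<\infty$. By Theorem~\ref{main}, this is exactly the case in which $I\in B_p^{\beta/p,\infty}$, and it includes the setting of \eqref{GR}. Set
\[
\kappa(h)=\int_0^\infty\frac{Eg_Y(uh)}{u^{1+\beta}}\,du,\qquad \psi_p(y)=E|C-y|^p>0 .
\]
The function $\kappa$ is homogeneous of degree $\beta$ and positive away from the origin. It is even, subadditive and at most $|h|^\beta E[Y]_{\beta,1}$, hence continuous. The next theorem is a pathwise counterpart of the expansion of the two-point probability in \cite[Section 4.2]{GR03}.

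\begin{theorem}\label{law}
Let $0<p<\infty$ and let $W$ be a cube. Almost surely, as $h\to0$ in $\R^d$,
\[
F(h):=\int_W|I(x+h)-I(x)|^p\,dx=\kappa(h)\int_WT(x)\,\psi_p(I(x))\,dx+o(|h|^\beta).
\]
\end{theorem}
\begin{proof}
Let $\Lambda=\int_WT\,\psi_p(I)\,dx$, which is finite since $T\le\tau$ on $W$. Fix $h\in D(1)$ and put $h_j=2^{-j}h$. We first show that $2^{j\beta}F(h_j)\to\kappa(h)\Lambda$ almost surely.

Fix $K$ and let $j>K+1$. Put $\varepsilon_j=2^{K-j}$. Call a leaf \emph{small} if $r_i<\varepsilon_j$, and \emph{large} otherwise. Say that it \emph{separates} at $x$ if it contains exactly one of the points $x$ and $x+h_j$. Consider
\[
R_j=2^{j\beta}\sum_{i\text{ small}}\int_W\ind\{X_i\text{ separates at }x,\ t_i<T_{\varepsilon_j}(x)\}\,|C_i-I_{\varepsilon_j}(x)|^p\,dx .
\]
Given the large leaves, which determine $\tau$, this is a Poisson sum. The substitution $u=2^{-j}/r$ shows that its conditional mean is
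\[
\kappa_K(h)\int_WT_{\varepsilon_j}\psi_p(I_{\varepsilon_j})\,dx,\qquad
\kappa_K(h):=\int_{2^{-K}}^\infty\frac{Eg_Y(uh)}{u^{1+\beta}}\,du .
\]
By \eqref{pointwise} and the bound $T_{\varepsilon_j}\le\tau$, this mean tends to $\kappa_K(h)\Lambda$. By \eqref{vol}, the conditional variance is at most $c_K\tau2^{-j(d-\beta)}$. These variances are summable in expectation on each event $\{\tau\le n\}$. Hence $R_j\to\kappa_K(h)\Lambda$ almost surely.

We now compare $R_j$ with $2^{j\beta}F(h_j)$ on $\{\tau\le n\}$. Let $B_j$ be the set of $x\in W$ at which some large leaf with $t_i\le n$ separates. Let $L_j(x)$ be the number of small leaves with $t_i\le n$ that meet $\{x,x+h_j\}$.

Suppose that $x\notin B_j$ and $L_j(x)\le1$. Then $x$ and $x+h_j$ have the same first large leaf. If a small leaf $X_i$ separates at $x$ and arrives before it, the two colors are $C_i$ and $I_{\varepsilon_j}(x)$. Otherwise the two colors are equal. So the integrands of $F(h_j)$ and of $2^{-j\beta}R_j$ agree at $x$. At any other point they differ by at most $\max\{1,L_j(x)\}$. Thus
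\[
|2^{j\beta}F(h_j)-R_j|\le2^{j\beta}|B_j|+2^{j\beta}\int_WL_j(L_j-1)\,dx .
\]
By \eqref{vol}, $L_j(x)$ is a Poisson variable with mean at most $c_Kn2^{-j\beta}$. The last term therefore has expectation $O(2^{-j\beta})$, and it tends to zero almost surely. By \eqref{large}, $\limsup_j2^{j\beta}|B_j|\le n|Q|e_K$. Letting $K\to\infty$, and then taking the union over $n$, proves the claim.

It remains to obtain uniformity in $h$. By Lemma~\ref{crit} and monotonicity, there is a finite random variable $\Gamma$ such that $S_\tau(u)\le\Gamma u^\beta$ for $0<u\le2$. By \eqref{sep},
\[
|F(h)-F(h')|\le S_\tau(|h-h'|)\le\Gamma|h-h'|^\beta\qquad(h,h'\in D(1)).
\]
So the functions $h\mapsto2^{j\beta}F(2^{-j}h)$ are equicontinuous on $D(1)$. Almost surely they converge to $\kappa\Lambda$ on a countable dense set, and hence uniformly. To conclude, write any small $h\neq0$ as $2^{-j}h'$ with $1/2<|h'|\le1$.
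\end{proof}

\begin{remark}
For $h\to0$, Theorem~\ref{law} gives $\log_2(F(2h)/F(h))\to\beta$ almost surely, so one window determines $\alpha$. Applied to all rational cubes, it also shows that $I$ determines $T$ almost everywhere, once the laws of $Y$ and $C$ are known. Indeed, a deeper object is seen through more small leaves.
\end{remark}

\begin{remark}
The restriction $q<\infty$ in the convergence statement of Theorem~\ref{main} cannot be dropped. Only finitely many leaves of $I_\varepsilon$ are visible in $W$, and each has $m_{X_i}(u)=o(u^\beta)$. So $\omega_1(I_\varepsilon,u)_p^p=o(u^\beta)$. By Theorem~\ref{law}, the distance from $I_\varepsilon$ to $I$ in $B_p^{\beta/p,\infty}(W)$, with $M=1$, stays bounded away from zero.
\end{remark}

\section{Two examples with rough shapes}\label{sec:ex}

In this section $d=2$ and $2<\alpha<3$, so that $0<\beta<1$. For $k\ge2$, let
\[
Y^{k}=D(1/4)\cup\{y\in[1/4,1/2]^2:\ \sin(2^{k+3}\pi y_1)\ge0\}.
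\]
This set consists of a disk and $2^k$ stripes. Its perimeter is of order $2^k$, and $g_{Y^k}((u,0))\ge c2^ku$ for $0<u\le2^{-k-3}$. Hence
\[
m_{Y^k}(u)\asymp\min\{1,2^ku\},\qquad [Y^k]_{\sigma,\rho}\asymp2^{k\sigma}\quad(0<\sigma<1,\ 0<\rho\le\infty).
\]
We take $Y=Y^k$ with probability $w_k$. Such a shape satisfies the standing assumptions of \cite{GR03}.

\paragraph{The mean can give the wrong exponent.}
Let $w_k\asymp2^{-ka}$ with $0<a<\beta$. By Corollary~\ref{cor1},
\[
I\in B_p^{s,p}\iff sp<\frac{2a}{\alpha-1+a},
\]
and this threshold lies strictly between $a$ and $\beta$. On the other hand, let $h=(u,0)$ with $u$ small. Considering the leaves with $r\ge1/2$ and $2^{-k-4}<2u\le2^{-k-3}$, we find
\[
P(i(x)\ne i(x+h))=\frac{\int g_X(h)\,d\mu}{\int|X\cup(X+h)|\,d\mu}\ge cu^a .
\]
So, with $M=1$, the expectation in \eqref{GR} is infinite as soon as $sp\ge a$.

\paragraph{The test \eqref{test} is needed.}
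Fix $\sigma<\beta$ and let $w_k\asymp2^{-k\sigma\theta}/(k\log^2k)$. Then $E[Y]_{\sigma,\rho}^\theta<\infty$ for every $\rho$. We show that \eqref{test} fails for $\rho=\theta$.

Let $j$ be large and $j^{-1/\theta}\le\lambda\le\lambda_0$, where $\lambda_0$ is a small constant. Put $R=(\lambda2^{-j\sigma})^{1/2}$ and $k=\lceil\log_2(2^jR)\rceil$, so that $k\asymp j$. The leaves $X=rY^k$ with $R\le r\le2R$ satisfy $2^{j\sigma}m_X(2^{-j})\asymp\lambda$ and $[X]_{\sigma,\theta}\asymp\lambda$. In particular $[X]_{\sigma,\theta}\le1$. Their $\mu$-measure is of order $R^{1-\alpha}w_k\asymp\lambda^{-\theta}/(j\log^2j)$. Hence the $j$th term of \eqref{test} is at least
\[
\frac c{j\log^2j}\int_{j^{-1/\theta}}^{\lambda_0}\frac{d\lambda}\lambda\asymp\frac1{j\log j},
\]
and the series diverges. For this shape and $sp=\sigma$, we conclude that $I\in B_p^{s,q}$ if and only if $q/p>\theta$. So the boundary between (b) and (c) cannot be moved. It is analogous to the threshold at the index of stability in the integrability of stable processes \cite[Chapter 11]{ST}.

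\paragraph{Concluding remarks}
Theorem~\ref{main} decides membership in every Besov space of positive smoothness, for leaves of constant color. Textured leaves are not covered. We have also not determined when $I_\varepsilon$ converges in norm for $q=\infty$ and $sp<\beta$, nor the exact size of the increments when $EP_\beta(Y)=\infty$.

\end{document}
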